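\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand*{\UU}{\mathcal U}
\newcommand*{\VV}{\mathcal V}
\newcommand*{\WW}{\mathcal W}
\newcommand*{\Nat}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Zero}{\mathbf 0}
\newcommand*{\One}{\mathbf 1}
\newcommand*{\Two}{\mathbf 2}
\newcommand*{\Sph}{\mathbb S}
\newcommand*{\Lift}{\mathcal L}
\newcommand*{\RPinf}{\mathbb R\mathsf P^\infty}
\newcommand*{\SOA}{\mathrm Z_2}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Loop}{Loop}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\full}{full}
\DeclarePairedDelimiter{\trunc}{\|}{\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
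\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}

\title{Small injective types and injective homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  De Jong and Escard\'o proved that a small (algebraically) injective type with
  two distinct points yields a weak form of propositional resizing. They asked
  whether the injectivity of the circle implies a constructive taboo.

  We classify the small injective types, with no assumption on their points or
  truncation level. They are the retracts of the liftings of small sheaves, for
  those Lawvere--Tierney topologies whose closed propositions form a small type.
  It follows that weak resizing is equivalent to the existence of a
  non-contractible small injective type.

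  We answer the question on the circle for all finite cell complexes: if a
  non-contractible one is injective, then weak excluded middle holds. The circle
  itself is injective if and only if weak excluded middle and Markov's principle
  hold and every proposition has trivial first integral cohomology. The type of
  two-element types is injective if and only if weak excluded middle and the
  world's simplest axiom of choice hold. In both cases the conditions are
  independent.

  \medskip\noindent\emph{Keywords:} injective and flabby types; univalent
  foundations; predicativity; Lawvere--Tierney topology; weak excluded middle;
  cell complex.
\end{abstract}

\section{Introduction}

Injective types were introduced to univalent mathematics by
Escard\'o~\cite{Esc21}. Under excluded middle every pointed type is injective,
so one refutes injectivity constructively by deriving a taboo from it.
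De Jong and Escard\'o~\cite{dJE26} prove two general theorems of this kind. Their
size theorem says that a small injective type with two distinct points makes the
type of $\neg\neg$-stable propositions small~\cite[Theorem~7.12]{dJE26}. Their
Rice-like theorem says that an injective type with a nontrivial decidable
property gives weak excluded middle~\cite[Theorem~6.10]{dJE26}. The hypotheses of
both theorems fail for connected types. Accordingly, they point out that the
size theorem does not apply to the type $\RPinf$ of two-element types, and they
leave open whether any taboo follows from the injectivity of the
circle~\cite[Section~8]{dJE26}.

We first replace the size theorem by a classification. Each small type $D$
determines a topology $j_D$, the largest one for which $D$ is a sheaf. If $D$ is
injective, then the type of $j_D$-closed propositions is a retract of $D\to D$
and hence small, and every topology with a small type of closed propositions
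arises in this way (Theorem~\ref{thm:topology}). This yields a description of all
small injective types (Theorem~\ref{thm:classification}): they come from the
impredicative subtoposes of a predicative universe. The size theorem then holds
as an equivalence, with non-contractibility in place of two distinct points
(Corollary~\ref{cor:resizing}). Moreover, in any version of our type theory whose
consistency is provable in second-order arithmetic, one may consistently assume
that all small injective types are contractible (Corollary~\ref{cor:consistent}).

We then extend the Rice-like theorem to homotopy groups. A connected injective
type cannot have a nontrivial finitely presented homotopy group unless weak
excluded middle holds (Theorem~\ref{thm:homotopy}). No solution to the word
problem is assumed. This lets us settle the open question for \emph{every}
non-contractible finite cell complex, including the acyclic ones
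(Theorem~\ref{thm:complex}). For the spheres, the circle and $\RPinf$ we give
necessary and sufficient conditions (Section~\ref{sec:counterexamples}). For
$\RPinf$, this strengthens the conclusion of~\cite[Theorem~7.16]{dJE26} to one
from which injectivity can be recovered.

Two of these consequences have short direct proofs. Applying the theorems
of~\cite{dJE26} to $D\to D$ instead of $D$ already removes the hypothesis of two
distinct points, and already derives weak excluded middle from the injectivity
of the circle. The classification, the case of general complexes and the exact
conditions need further arguments.

\subsection{Related work}

Assuming propositional resizing, Escard\'o~\cite{Esc21} identifies the injective
sets with the retracts of powersets, and shows that injectivity with unspecified
extensions is the truncation of algebraic injectivity.
Theorems~\ref{thm:classification} and~\ref{thm:truncated} give versions of both
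results for small types without resizing. The former also refines the
description of injective types as retracts of the (large) free lifting
algebras~\cite[Theorem~3.10]{dJE26}. A size theorem for complete posets is
in~\cite{dJE23}.

Aczel, van den Berg, Granstr\"om and Schuster~\cite{ABGS} use a uniformity
principle to show that CZF is consistent with all injective sets being
singletons. Corollary~\ref{cor:consistent} is a univalent counterpart for
arbitrary types. Its proof combines an argument of Swan, recorded
in~\cite[Section~2.3]{dJE26}, with Friedman's translation~\cite{Friedman}.

The largest topology for which a given object is a sheaf is a classical
construction of topos theory~\cite{Elephant}; for topologies in type theory
see~\cite{RSS}. According to~\cite[Section~8]{dJE26}, Buchholtz and W\"arn have
sketched models in which the circle is not injective, so that the existence of
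such models is due to them.

\subsection{Outline}

\begin{description}
\item[Section~\ref{sec:prelim}] We fix conventions and recall the results we use.
\item[Section~\ref{sec:small}] We classify the small injective types.
\item[Section~\ref{sec:rice}] We derive weak excluded middle from finitely
  presented homotopy groups, and apply this to finite cell complexes.
\item[Section~\ref{sec:counterexamples}] We give exact conditions for the
  spheres, the circle and $\RPinf$.
\item[Section~\ref{sec:models}] We show with models that our hypotheses and
  conclusions are sharp.
\end{description}

\section{Preliminaries}\label{sec:prelim}

As in~\cite{dJE26}, we use Martin-L\"of type theory with univalent universes and
propositional truncations. Theorem~\ref{thm:truncated} also uses set quotients,
and from Section~\ref{sec:rice} onwards we use the higher inductive types
of~\cite{HoTT}. The words ``exists'' and ``merely'' refer to truncated existence.
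The results below have not been formalized in a proof assistant.

\subsection{Universes and logical principles}

Fix a universe $\UU$ and let $\Omega$ be its type of propositions. The letters
$P,Q,R$ range over $\Omega$. A type is \emph{small} if it is equivalent to a type
in $\UU$, and we identify it with that copy. We consider three principles.
\begin{itemize}
\item \emph{Weak excluded middle} (WEM): $\neg P+\neg\neg P$ for all $P$. This is
  a proposition.
\item \emph{Markov's principle} (MP):
  $\neg\neg(\exists n,\alpha\,n)\to\exists n,\alpha\,n$ for every decidable
  predicate $\alpha$ on~$\Nat$.
\item \emph{$\Omega_{\neg\neg}$-resizing}: the type of $\neg\neg$-stable
  propositions is small.
\end{itemize}
When proving a negated or decidable proposition, we may remove double negations
from hypotheses and assume finitely many instances of excluded middle.

\subsection{Injectivity}

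A type $D$, in any universe, is \emph{injective} if maps into $D$ have designated
extensions along all embeddings between types in $\UU$. Write $D^P$ for $P\to D$
and
\[
  c_P : D\to D^P,\qquad c_P\,d\coloneqq\lambda p.\,d.
\]
By~\cite[Lemmas~19 and~20]{Esc21}, injectivity is logically equivalent to
\emph{flabbiness}, which asks for a designated section $e_P$ of $c_P$ for each
$P$. It follows from the $(\UU\sqcup\VV),\WW$-injectivity assumed
in~\cite{dJE26}, for any $\VV$ and $\WW$. Taking $P\coloneqq\Zero$ shows that
injective types are pointed. We use the following known facts.
\begin{itemize}
\item[(F1)] Retracts and products of injective types are
  injective~\cite[Lemmas~12 and~13]{Esc21}.
\item[(F2)] The lifting $\Lift X\coloneqq\Sigma(P:\Omega),X^P$ of any type is
  injective, and the map $\eta:X\to\Lift X$ given by
  $x\mapsto(\One,c_{\One}\,x)$ is an embedding~\cite[Lemmas~45 and~48]{Esc21}.
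\item[(F3)] Retracts of small types are small~\cite[Theorem~2.13]{dJE23}.
\item[(F4)] If an injective type has a map to $\Two$ that takes both values, then
  WEM holds~\cite[Theorem~6.10]{dJE26}.
\end{itemize}

\subsection{Topologies and sheaves}

A \emph{(Lawvere--Tierney) topology} is a map $j:\Omega\to\Omega$ such that, for
all $P$ and $Q$,
\[
  P\to jP \qquad\text{and}\qquad jP\to(P\to jQ)\to jQ.
\]
A proposition $P$ is \emph{$j$-closed} if $jP\to P$, and $\Omega_j$ is the type of
such propositions. Every $jP$ is closed, and so is any product of closed
propositions over a small type. A type $X$ is a \emph{$j$-sheaf} if
$c_P:X\to X^P$ is an equivalence whenever $jP$ holds.

\begin{definition}[Impredicative topology]
  A topology $j$ is \emph{impredicative} if $\Omega_j$ is small.
\end{definition}

Thus $\Omega_{\neg\neg}$-resizing says that the topology $\neg\neg$ is
impredicative.

\begin{lemma}\label{lem:restriction}
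  Suppose that $P\to Q$, and that $Q$ implies that $c_P:X\to X^P$ is an
  equivalence. Then the restriction map $X^Q\to X^P$ is an equivalence.
\end{lemma}
\begin{proof}
  It is the composite $X^Q\to(X^P)^Q\simeq X^{Q\times P}\simeq X^P$, whose first
  map is a product over $Q$ of equivalences.
\end{proof}

\section{Small injective types}\label{sec:small}

\subsection{The topology of a type}

\begin{definition}
  For a small type $D$, let $j_DP$ be the proposition that $c_P:D\to D^P$ is an
  equivalence.
\end{definition}

\begin{lemma}\label{lem:topology}
  The map $j_D$ is a topology, $D$ is a $j_D$-sheaf, and $j_D\Zero$ holds if and
  only if $D$ is contractible.
\end{lemma}
\begin{proof}
  The last two claims and $P\to j_DP$ are immediate. Assume $j_DP$ and
  $P\to j_DQ$, and put $R\coloneqq P\times Q$. If $P$ holds, then $R=Q$ and so
  $c_R$ is an equivalence. If $Q$ holds, then $R=P$ and again $c_R$ is an
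  equivalence. By Lemma~\ref{lem:restriction}, both restrictions
  $\rho:D^P\to D^R$ and $\rho':D^Q\to D^R$ are equivalences. Since
  $\rho\circ c_P=\rho'\circ c_Q$ and $c_P$ is an equivalence, so is $c_Q$.
\end{proof}

The next observation allows us to store the truth value $j_DP$ in an endomap
of~$D$.

\begin{lemma}\label{lem:key}
  Let $D$ be any type and let $e$ be a section of $c_P:D\to D^P$. Then $c_P$ is
  an equivalence if and only if $\trunc{e\circ c_P=\id}$.
\end{lemma}
\begin{proof}
  A section of an equivalence is its inverse. Conversely, being an equivalence
  is a proposition, and if $e\circ c_P=\id$, then $e$ is a two-sided inverse of
  $c_P$.
\end{proof}

\begin{theorem}\label{thm:topology}
  If $D$ is small and injective, then $\Omega_{j_D}$ is a retract of $D\to D$,
  and so $j_D$ is impredicative. Conversely, if $j$ is impredicative, then
  $D\coloneqq\Omega_j$ is small and injective, and $j_D=j$.
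\end{theorem}
\begin{proof}
  Define
  \begin{align*}
    s:\Omega_{j_D}&\to(D\to D) & r:(D\to D)&\to\Omega_{j_D}\\
    P&\mapsto e_P\circ c_P & g&\mapsto j_D\trunc{g=\id}.
  \end{align*}
  For closed $P$, Lemma~\ref{lem:key} gives $r(s\,P)=j_D(j_DP)=P$. Smallness
  follows from (F3).

  For the converse, $e_P\,\varphi\coloneqq\Pi(p:P),\varphi\,p$ is a flabbiness
  structure on $\Omega_j$, with $e_P(c_P\,Q)=(P\to Q)$. By Lemma~\ref{lem:key},
  $j_DP$ holds if and only if $(P\to Q)\to Q$ for all $j$-closed $Q$. This
  condition follows from $jP$ by the second axiom of a topology, and it implies
  $jP$ by taking $Q\coloneqq jP$.
\end{proof}

\subsection{The classification}

For a topology $j$, the \emph{$j$-lifting} of a type $X$ is the subtype
\[
  \Lift_jX\coloneqq\Sigma(P:\Omega_j),X^P
\]
of $\Lift X$. It contains the image of $\eta$, and it is small if $X$ is small
and $j$ is impredicative.

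\begin{lemma}\label{lem:lifting}
  If $X$ is a $j$-sheaf, then $\Lift_jX$ is injective.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:restriction}, the restriction $\rho_P:X^{jP}\to X^P$ is an
  equivalence for every $P$. Map $(P,\varphi):\Lift X$ to
  $(jP,\rho_P^{-1}\varphi):\Lift_jX$. If $P$ is closed, then $jP=P$, and
  transport along this identification is $\rho_P$, so the two pairs are equal.
  Hence $\Lift_jX$ is a retract of $\Lift X$, and (F1) and (F2) apply.
\end{proof}

\begin{theorem}\label{thm:classification}
  The following are logically equivalent for any type $D$.
  \begin{enumerate}
  \item\label{i:small} $D$ is small and injective.
  \item\label{i:lift} $D$ is a retract of $\Lift_jX$ for a designated
    impredicative topology $j$ and small $j$-sheaf $X$.
  \end{enumerate}
  If $D$ is a set, then they are also logically equivalent to the following.
  \begin{enumerate}\setcounter{enumi}{2}
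  \item\label{i:power} $D$ is a retract of $A\to\Omega_j$ for a designated
    impredicative topology $j$ and small type $A$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The types $\Lift_jX$ and $A\to\Omega_j$ are small and injective by
  Lemma~\ref{lem:lifting}, Theorem~\ref{thm:topology} and (F1). So each of
  (\ref{i:lift}) and (\ref{i:power}) implies (\ref{i:small}), by (F1) and (F3).

  $(\ref{i:small})\Rightarrow(\ref{i:lift})$. Take $j\coloneqq j_D$ and
  $X\coloneqq D$, using Lemma~\ref{lem:topology} and
  Theorem~\ref{thm:topology}. The map $(P,\varphi)\mapsto e_P\,\varphi$ is a
  retraction of $\eta:D\to\Lift_jD$.

  $(\ref{i:small})\Rightarrow(\ref{i:power})$. Again take $j\coloneqq j_D$. For
  $x,y:D$, the proposition $P\coloneqq(x=y)$ is closed, because $c_P\,x=c_P\,y$
  always holds and $jP$ allows us to cancel $c_P$. So $x\mapsto\lambda y.\,(x=y)$
  is an embedding of $D$ into the small set $D\to\Omega_j$. Extending $\id_D$
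  along it gives a retraction.
\end{proof}

\subsection{Resizing}

\begin{corollary}\label{cor:resizing}
  The following are logically equivalent.
  \begin{enumerate}
  \item We have a small injective type that is not contractible.
  \item We have a small injective set with two distinct points.
  \item $\Omega_{\neg\neg}$-resizing holds.
  \end{enumerate}
\end{corollary}
\begin{proof}
  For $(3)\Rightarrow(2)$ take $\Omega_{\neg\neg}$, and $(2)\Rightarrow(1)$ is
  clear. If $D$ is as in (1), then $\Zero$ is $j_D$-closed by
  Lemma~\ref{lem:topology}, and hence so is every negation. Double negation
  therefore retracts the small type $\Omega_{j_D}$ onto $\Omega_{\neg\neg}$.
\end{proof}

Theorem~\ref{thm:topology} also says when full resizing follows: $\Omega$ is small
if and only if $j_D=\id$ for some small injective $D$.

If $\Omega_{\neg\neg}$-resizing fails, Corollary~\ref{cor:resizing} only gives the
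double negation of contractibility. The classification yields contractibility
itself, from an arithmetical hypothesis. Let $\SOA$ be classical second-order
arithmetic with full comprehension.

\begin{theorem}\label{thm:arithmetic}
  From a code of a derivation of $\bot$ in $\SOA$, we can prove that every small
  injective type is contractible.
\end{theorem}
\begin{proof}
  Let $D$ be small and injective, and put $Q\coloneqq j_D\Zero$. The map
  $bP\coloneqq(P\to Q)\to Q$ is a topology. Each $bP$ is $j_D$-closed, because
  $Q$ is. Hence $b$ retracts $\Omega_{j_D}$ onto $\Omega_b$, which is therefore
  small.

  Present $\SOA$ with the connectives $\bot$, $\to$ and $\forall$, and interpret
  its formulas in $\Omega_b$ by recursion. Number variables range over $\Nat$, and
  set variables over the small type $\Nat\to\Omega_b$. Interpret $s=t$ as
  $b(s=t)$, the formula $t\in X$ as $X\,t$, and $\bot$ as $Q$. Interpret
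  implication by function types and both quantifiers by products. These are
  $b$-closed propositions in $\UU$, as the products have small index types.

  Double negation elimination is valid by the definition of $b$-closedness. The
  equality and arithmetic axioms are valid because $b$ can be removed from a
  hypothesis when the conclusion is closed. Induction follows from induction on
  $\Nat$. Comprehension holds because a formula with a distinguished number
  variable is interpreted as a map $\Nat\to\Omega_b$. By induction on derivations,
  every theorem of $\SOA$ is valid. A derivation of $\bot$ thus gives $Q$, which
  says that $D$ is contractible.
\end{proof}

The following is a metatheorem. Rathjen's bound~\cite[Corollary~6.7]{Rathjen},
which is used in the same way in~\cite[Section~2.3]{dJE26}, places the strength
of univalent Martin-L\"of type theory below that of $\SOA$.

\begin{corollary}\label{cor:consistent}
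  Let $T$ be a recursively axiomatized type theory containing ours, such that
  $\SOA$ proves $\Con(T)$. Then $T$ remains consistent if we add, for every
  universe $\UU$, the axiom that all $\UU$-small $\UU$-injective types are
  contractible.
\end{corollary}
\begin{proof}
  Otherwise $T$ proves $\Con(\SOA)$, by Theorem~\ref{thm:arithmetic}. Since
  $\SOA$ proves $\Con(T)$, provable $\Sigma_1$-completeness gives
  $\Con(\SOA)\to\Con(T)$ in Heyting arithmetic. So the consistent theory $T$
  proves $\Con(T)$, against G\"odel's second incompleteness theorem.
\end{proof}

\subsection{Unspecified extensions}

Call $D$ \emph{weakly injective} if every map into $D$ merely has an extension
along each embedding between types in $\UU$. This is the notion called
injectivity in~\cite{Esc21}, and it is the analogue of the notion in~\cite{ABGS}.
For small types it makes no difference which notion we use.

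\begin{theorem}\label{thm:truncated}
  In the presence of small set quotients, a small type is weakly injective if and
  only if it is merely injective.
\end{theorem}
\begin{proof}
  One direction is immediate. Let $D$ be small and weakly injective, and put
  $j\coloneqq j_D$. Extending the evaluation map $P\times D^P\to D$ along the
  embedding $P\times D^P\to D^P$ shows that each $c_P$ merely has a section. By
  Lemma~\ref{lem:key}, the map $r:(D\to D)\to\Omega_j$ in the proof of
  Theorem~\ref{thm:topology} is surjective. Given small set quotients, the image
  of a map from a small type to a locally small set is small~\cite{dJE23}, so $j$
  is impredicative. Now $\eta:D\to\Lift_jD$ is an embedding between small types,
  and so it merely has a retraction. Lemma~\ref{lem:lifting} and (F1) finish the
  proof.
\end{proof}

\section{A Rice-like theorem for homotopy groups}\label{sec:rice}

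If the circle $\Sph^1$ is injective, then so is $\Sph^1\to\Sph^1$. Having degree
zero is a nontrivial decidable property of such maps, so WEM follows from (F4).
This argument needs a computable invariant, and for a general finite complex
none is at hand: its homology may vanish, and its fundamental group may have an
unsolvable word problem and no nontrivial finite quotients. We therefore work
with presentations directly.

\subsection{Loop spaces}

We write $\Loop^n(D,x)$ for the $n$-fold loop space.

\begin{lemma}\label{lem:loops}
  Let $D$ be connected and injective, and let $L\coloneqq\Loop^n(D,x)$ with $x:D$
  and $n\geq1$. Then $c_P:L\to L^P$ is surjective for every $P$.
\end{lemma}
\begin{proof}
  By function extensionality, this map is the action
  \[
    \Loop^n(D,y)\to\Loop^n(D^P,c_P\,y)
  \]
  of $c_P:D\to D^P$ at $y\coloneqq x$. Surjectivity is a proposition and $D$ is
  connected, so it suffices to prove it for any one $y$. Take $f:D^P$ and
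  $y\coloneqq e_P\,f$. The map $c_P\circ e_P$ is an equivalence, and hence so is
  its action $\Loop^n(D^P,f)\to\Loop^n(D^P,c_P\,y)$. This action factors through
  the displayed map, which is therefore surjective.
\end{proof}

\subsection{Finitely presented groups}

Given a finite presentation of a group $G$, let $W$ be the set of words in the
generators and their inverses, and let $W_k$ be the finite set of words of length
at most $k$. Write $1$ for the empty word, and $u\sim v$ if $u$ and $v$ are equal
in $G$. The relation $u\sim v$ is \emph{semidecidable}, that is, equivalent to
$\exists t,\alpha\,t$ for a decidable predicate $\alpha$ on $\Nat$, as we can
search for a derivation from the relators. By \emph{nontrivial} we just mean not
trivial.

\begin{lemma}\label{lem:groups}
  Let $G$ be a nontrivial finitely presented group such that
  \begin{equation}\label{eq:E}
    \text{for all $P$ and $w:P\to W$, there exists $u:W$ with $u\sim w\,p$ for
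    all $p:P$.}\tag{E}
  \end{equation}
  Then WEM holds.
\end{lemma}
\begin{proof}
  Fix a proposition $R$. The goal $\neg R+\neg\neg R$ is a proposition, so we may
  use witnesses of existential statements freely.

  \emph{Step 1. If $A:W\to\Omega$ is invariant under $\sim$ and
  $\neg\neg\exists u,A\,u$, then $\exists u,\neg\neg A\,u$.}
  Order $W$ by length and then lexicographically, and let $P$ be the type of
  least words satisfying $A$. It is a proposition, and $\neg\neg P$ holds because
  each word has finitely many predecessors. Applying~\eqref{eq:E} to the
  projection $P\to W$ gives $u$ with $P\to A\,u$, and hence $\neg\neg A\,u$.

  \emph{Step 2. The goal is semidecidable.}
  Since $G$ is nontrivial, it is not the case that all of its finitely many
  generators are trivial. So $\neg\neg\exists a,a\not\sim1$, and Step~1 gives a
  word $a\not\sim1$. For any such $a$, applying~\eqref{eq:E} to the proposition
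  $R+\neg R$ gives a word $u$ with
  \begin{equation}\label{eq:test}
    R\to u\sim a\qquad\text{and}\qquad\neg R\to u\sim1.
  \end{equation}
  Then $\neg R$ is equivalent to $u\sim1$, and so it is semidecidable. The same
  argument for $\neg R$ shows that $\neg\neg R$ is semidecidable. Hence we have a
  decidable $\alpha$ such that $\exists t,\alpha\,t$ is equivalent to the goal.
  In particular, $\neg\neg\exists t,\alpha\,t$.

  \emph{Step 3. The goal holds, or we can bound the diameter of $G$.}
  Write $u\in B_k$ if there exists $v:W_k$ with $u\sim v$, and $\full(k)$ if every
  word is in $B_k$. Consider the invariant predicate
  \[
    A\,u\coloneqq\Pi(k:\Nat),\ u\in B_k\to
    \bigl((\exists t\leq k,\alpha\,t)\vee\full(k)\bigr).
  \]
  We claim that $\neg\neg\exists u,A\,u$. To prove this, we may assume that we have
  $t$ with $\alpha\,t$, and that $u\in B_k$ is decidable for all $u:W_t$ and
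  $k\leq t$. Let $m\leq t$ be least with $W_t\subseteq B_m$, and choose $u:W_t$
  that is in no $B_k$ with $k<m$. Suppose that $u\in B_k$, so that $m\leq k$. If
  $m=t$, then $t\leq k$. If $m<t$, then $W_{m+1}\subseteq B_m$, so $\full(m)$
  holds by induction on the length of words, and hence $\full(k)$. In both cases
  the required disjunction holds, which proves the claim.

  Step~1 now gives a word $u$ with $\neg\neg A\,u$. Let $k$ be its length, and
  decide whether $\exists t\leq k,\alpha\,t$. If so, the goal holds. If not, then
  $\neg\neg\full(k)$, since $u\in B_k$.

  \emph{Step 4. If $\neg\neg\full(k)$, then the goal holds.}
  Let $N$ be the number of elements of $W_k$. We claim that there is a
  homomorphism $h:G\to\Sym(N)$ and a generator $a$ with $h\,a\neq\id$. This claim
  is decidable, because homomorphisms correspond to the tuples of permutations
  that satisfy the finitely many relators. So we may assume that $\full(k)$ holds
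  and that $\sim$ is decidable on $W_k$. Then $G$ is a finite group with at most
  $N$ elements, and it embeds into $\Sym(N)$ by Cayley's theorem. As $G$ is
  nontrivial, the claim follows.

  We have $a\not\sim1$, so there is $u$ satisfying~\eqref{eq:test} for this $a$.
  If $h\,u=\id$, then $\neg R$. Otherwise $\neg\neg R$.
\end{proof}

\begin{theorem}\label{thm:homotopy}
  If $D$ is connected and injective, and $\pi_n(D,x)$ is nontrivial and finitely
  presented for some $n\geq1$ and $x:D$, then WEM holds.
\end{theorem}
\begin{proof}
  As WEM is a proposition, we may choose a finite presentation and loops that
  represent its generators. Each word $w$ then determines a loop
  $\ell\,w:\Loop^n(D,x)$. Given $w:P\to W$, Lemma~\ref{lem:loops} shows that there
  exists a loop equal to $\ell(w\,p)$ for all $p:P$. The class of this loop is
  represented by some word $u$. Hence~\eqref{eq:E} holds, and
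  Lemma~\ref{lem:groups} applies.
\end{proof}

\subsection{Finite cell complexes}

Following~\cite{BF}, a \emph{finite cell complex} is built from a finite set by
attaching finitely many cells, in order of dimension, by pushouts along maps from
spheres. For $n\geq1$ and an abelian group $A$, we put
$H^n(X;A)\coloneqq\trunc{X\to K(A,n)}_0$, which agrees with reduced cohomology
when $X$ is pointed. We need two standard facts about a finite cell complex $X$.
\begin{itemize}
\item[(C1)] The set $\trunc X_0$ is finite, and each component has a finitely
  presented fundamental group. This follows by induction on the cells from the
  van Kampen theorem~\cite[Section~8.7]{HoTT}. A $1$-cell either joins two
  components, giving the free product of their groups, or adds a generator. A
  $2$-cell adds a relator, and higher cells do not change $\trunc X_1$.
\item[(C2)] If $X$ is pointed, then there is a bounded chain complex $C$ of
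  finitely generated free abelian groups such that $H^n(X;A)$ is isomorphic to the
  $n$th cohomology of $\Hom(C,A)$, for all $A$ and $n\geq1$. This is the main
  theorem of Buchholtz and Favonia~\cite{BF}.
\end{itemize}

\begin{theorem}\label{thm:complex}
  If a finite cell complex is injective and not contractible, then WEM holds.
\end{theorem}
\begin{proof}
  Let $X$ be such a complex. It is pointed, being injective. If the finite set
  $\trunc X_0$ has two distinct elements, then (F4) applies. So assume that $X$ is
  connected.

  By the Smith normal form, $C$ is a finite direct sum of shifts of the complexes
  $\Z$ and $\Z\xrightarrow{m}\Z$ with $m\geq1$. Thus each $H^n(X;\Z)$ has
  decidable equality, and inspecting the summands puts us in one of the following
  cases.

  \emph{There is a nonzero class $\xi:H^n(X;\Z)$ with $n\geq1$.} Then $g^*\xi=0$
  is a decidable property of $g:X\to X$, which holds for constant maps and fails
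  for the identity. Since $X\to X$ is injective, (F4) gives WEM.

  \emph{We have $H^n(X;A)=0$ for all $A$ and $n\geq1$.} By (C1) and
  Theorem~\ref{thm:homotopy}, it is enough to show that $\pi_1X$ is nontrivial.
  Suppose that it is trivial. We show by induction that $X$ is $n$-connected for
  all $n\geq1$. If $X$ is $(n-1)$-connected with $n\geq2$, then
  $\trunc X_n\simeq K(\pi_nX,n)$ by the uniqueness of Eilenberg--Mac\,Lane
  spaces~\cite{BDR}. As $H^n(X;\pi_nX)=0$, the map $X\to\trunc X_n$ is merely
  homotopic to a constant. By the universal property of truncation, so is the
  identity of $\trunc X_n$, and hence $\trunc X_n$ is contractible.

  All homotopy groups of $X$ therefore vanish, and we can extend a null-homotopy
  of $\id_X$ over one cell at a time. This involves only finitely many choices,
  so $X$ is contractible, contrary to our assumption.
\end{proof}

\section{Counterexamples and their exact strength}\label{sec:counterexamples}

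The converse implications in this section all come from the following lemma.

\begin{lemma}\label{lem:sheaf}
  If WEM holds, then every pointed $\neg\neg$-sheaf is injective.
\end{lemma}
\begin{proof}
  Extend $\varphi:P\to D$ by the given point if $\neg P$, and by $c_P^{-1}\varphi$
  if $\neg\neg P$.
\end{proof}

\subsection{The spheres}

\begin{theorem}\label{thm:decidable}
  Let $D$ be a non-contractible type such that $\trunc{g=\id}$ is decidable for
  all $g:D\to D$. Then $D$ is injective if and only if WEM holds and $D$ is a
  pointed $\neg\neg$-sheaf.
\end{theorem}
\begin{proof}
  Let $D$ be injective, and let $J$ be the statement that $c_P$ is an equivalence.
  It is decidable by Lemma~\ref{lem:key}. We have $P\to J$, and also
  $\neg P\to\neg J$ because $D$ is not contractible. Hence $J$ is equivalent to
  $\neg\neg P$. This shows both that $\neg\neg P$ is decidable and that $D$ is a
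  $\neg\neg$-sheaf. The converse is Lemma~\ref{lem:sheaf}.
\end{proof}

\begin{counterexample}\label{cex:spheres}
  For $n\geq1$, the sphere $\Sph^n$ is injective if and only if WEM holds and
  $\Sph^n$ is a $\neg\neg$-sheaf. In that case the circle is injective too.
\end{counterexample}
\begin{proof}
  We have $\trunc{\Sph^n\to\Sph^n}_0\simeq\Z$. For $n=1$ this holds because
  $(\Sph^1\to\Sph^1)\simeq\Sph^1\times\Z$, and for $n\geq2$ because $\Sph^n$ is
  simply connected with $\pi_n\Sph^n\simeq\Z$~\cite[Chapter~8]{HoTT}. So
  Theorem~\ref{thm:decidable} applies.

  Loop spaces of sheaves are sheaves, so $L\coloneqq\Loop^{n-1}\Sph^n$ is then
  injective by Lemma~\ref{lem:sheaf}. It is connected with $\pi_1L\simeq\Z$. A
  generator gives a map $\Sph^1\to L$ whose composite with $L\to\trunc L_1$ is an
  equivalence. Hence $\Sph^1$ is a retract of $L$.
\end{proof}

\subsection{Classifying types of discrete groups}

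\begin{theorem}\label{thm:BG}
  Let $D$ be a pointed connected type whose loop space $G$ has decidable equality
  and two distinct elements. Then $D$ is injective if and only if
  \begin{enumerate}
  \item WEM holds,
  \item $G$ is a $\neg\neg$-sheaf, and
  \item $D^P$ is connected for every proposition $P$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $D$ be injective. Each $D^P$ is a retract of $D$, which gives (3). By
  Lemma~\ref{lem:loops}, the map of sets $c_P:G\to G^P$ is surjective. If
  $\neg\neg P$, then it is also left-cancellable, as equality in $G$ is
  $\neg\neg$-stable. This gives (2). For (1), take $a\neq b$ in $G$ and a
  proposition $R$. By surjectivity for $R+\neg R$, there exists $z:G$ with
  $R\to z=a$ and $\neg R\to z=b$. If $z=a$, then $\neg\neg R$, and otherwise
  $\neg R$.

  Conversely, assume (1)--(3) and $\neg\neg P$. Then $c_P:D\to D^P$ is a map of
  connected types by~(3), and it induces an equivalence of loop spaces by~(2). So
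  it is an equivalence~\cite[Section~8.8]{HoTT}, and Lemma~\ref{lem:sheaf}
  applies.
\end{proof}

\begin{lemma}\label{lem:markov}
  Assume WEM. Then $\Two$ is a $\neg\neg$-sheaf, and $\Nat$ is a $\neg\neg$-sheaf
  if and only if MP holds.
\end{lemma}
\begin{proof}
  Let $X$ be $\Two$ or $\Nat$, and assume $\neg\neg P$. As above, $c_P:X\to X^P$
  is left-cancellable. For $\varphi:P\to X$, the predicate
  $\alpha\,n\coloneqq\Pi(p:P),\varphi\,p=n$ is $\neg\neg$-stable, and so it is
  decidable by WEM. Moreover $\neg\neg\exists n,\alpha\,n$. We find a witness by
  inspection if $X$ is $\Two$, and by MP if $X$ is $\Nat$. So $c_P$ is surjective.

  Now let $\Nat$ be a sheaf, and let $\alpha$ be decidable with
  $\neg\neg\exists n,\alpha\,n$. The type $P$ of least witnesses is a proposition
  with $\neg\neg P$, so the projection $P\to\Nat$ extends to some $m:\Nat$. Then
  $\neg\neg\alpha\,m$, and hence $\alpha\,m$.
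\end{proof}

\subsection{The circle}

\begin{counterexample}\label{cex:circle}
  The circle is injective if and only if
  \begin{enumerate}
  \item WEM holds,
  \item MP holds, and
  \item $H^1(P;\Z)=0$ for every proposition $P$.
  \end{enumerate}
\end{counterexample}
\begin{proof}
  Apply Theorem~\ref{thm:BG} and Lemma~\ref{lem:markov}, using $\Z\simeq\Nat$ and
  $H^1(P;\Z)=\trunc{P\to\Sph^1}_0$.
\end{proof}

The third condition is a choice principle: every family of $\Z$-torsors indexed
by a proposition merely has a section. The first two together make
$\exists n,\alpha\,n$ decidable for every decidable $\alpha$. So the injectivity
of any $\Sph^n$ with $n\geq1$ implies the limited principle of omniscience.

\subsection{Infinite real projective space}

Let $\RPinf\coloneqq\Sigma(X:\UU_0),\trunc{X\simeq\Two}$. The \emph{world's
simplest axiom of choice} (WSAC) of Fourman and \v S\v cedrov~\cite{FS} says that
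$\trunc{\Pi(p:P),Y\,p}$ holds for every proposition $P$ and every
$Y:P\to\RPinf$. It was derived from the injectivity of $\RPinf$
in~\cite[Theorem~7.16]{dJE26}.

\begin{counterexample}\label{cex:RP}
  The type $\RPinf$ is injective if and only if both WEM and WSAC hold.
\end{counterexample}
\begin{proof}
  The loop space of $\RPinf$ is equivalent to $\Two$. For a two-element type $X$,
  evaluation at $0$ is an equivalence $(\Two\simeq X)\simeq X$. So by univalence,
  WSAC says that every $Y:P\to\RPinf$ is merely equal to the constant family
  $\Two$. This is condition~(3) of Theorem~\ref{thm:BG}, and condition~(2) follows
  from WEM by Lemma~\ref{lem:markov}.
\end{proof}

\section{Models}\label{sec:models}

In this section the metatheory is classical. We use the interpretation of
homotopy type theory in Grothendieck $\infty$-toposes~\cite{Shulman}.

\begin{proposition}\label{prop:models}
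  Each of the following holds in some $\infty$-topos.
  \begin{enumerate}
  \item All pointed finite cell complexes and $\RPinf$ are injective, but excluded
    middle fails.
  \item WEM and MP hold, but neither $\Sph^1$ nor $\RPinf$ is injective.
  \item $\Sph^1$ is injective, but $\Sph^2$ is not.
  \item MP and WSAC hold and $H^1(P;\Z)=0$ for all $P$, but WEM fails. Moreover,
    some connected injective type has a nontrivial fundamental group generated by
    two elements.
  \item WEM holds and $H^1(P;\Z)=0$ for all $P$, but MP fails.
  \end{enumerate}
\end{proposition}

By (1), the conclusion of Theorem~\ref{thm:complex} cannot be strengthened to
excluded middle. By (4), finite presentation cannot be weakened to finite
generation in Theorem~\ref{thm:homotopy}. By (2), (4) and (5), none of the
conditions in Counterexamples~\ref{cex:circle} and~\ref{cex:RP} follows from the
others.

\begin{proof}
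  For a space $B$, consider presheaves of spaces on the $\infty$-category obtained
  by adjoining a terminal object $t$ to $B$. The slice over any stage $b$ in $B$
  is the $\infty$-topos of spaces, where excluded middle holds, so we only need to
  examine the stage $t$. The propositions at $t$ are $\One$ and, for each union
  $S$ of components of $B$, the proposition $P_S$ that holds exactly at the stages
  in $S$. The constant presheaf functor is fully faithful and preserves colimits
  and finite limits. So $\Nat$, finite cell complexes and $\RPinf$ are constant,
  as are decidable predicates on $\Nat$, and MP holds. For constant $X$, the value
  of $P_S\to X$ at $t$ is $\Map(S,X)$.

  If $B$ is connected, then the propositions at $t$ are $\Zero$, $P_B$ and $\One$,
  with $\neg P_B=\Zero$. Thus WEM holds and excluded middle fails, and a constant
  $X$ is a $\neg\neg$-sheaf exactly when $X\to\Map(B,X)$ is an equivalence. Taking
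  $B$ to be a point gives (1), by Lemma~\ref{lem:sheaf}. Taking $B=\Sph^1$ gives
  (2), by Theorem~\ref{thm:BG}, since $\Map(\Sph^1,\Sph^1)$ and
  $\Map(\Sph^1,\RPinf)$ are disconnected. Taking $B=\Sph^2$ gives (3), by
  Counterexample~\ref{cex:spheres}, since $\Map(\Sph^2,\Sph^1)\simeq\Sph^1$ while
  $\Map(\Sph^2,\Sph^2)$ is disconnected.

  For (4), take $B=\{0,1\}$. The propositions $P_{\{0\}}$ and $P_{\{1\}}$ are each
  other's negations and neither holds at $t$, so WEM fails. If $X$ is $\Sph^1$ or
  $\RPinf$, then the values of $X^P$ are finite powers of $X$, so $X^P$ is
  connected. Finally, $P_B$ implies excluded middle, so $D\coloneqq(P_B\to\Sph^1)$
  is injective: under the assumption $P_B$, we extend a partial element by cases.
  The value of $D$ at $t$ is $\Sph^1\times\Sph^1$, and its restriction maps are
  the two projections. Hence $D$ is connected, and its fundamental group is
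  nontrivial and generated by two global elements.

  For (5), take sheaves on $\Nat\cup\{\infty\}$, where the points of $\Nat$ are
  isolated and the punctured neighbourhoods of $\infty$ form a nonprincipal
  ultrafilter. Closures of open sets are open, so WEM holds. The clopen sets
  $\{n\}$ have a dense union that omits $\infty$, so MP fails. Every open cover of
  an open set is refined by a disjoint one, consisting of singletons and at most
  one neighbourhood of $\infty$. So every $\Z$-torsor over an open set is trivial.
\end{proof}

\section{Discussion}

For an arbitrary non-contractible finite cell complex, we have shown that WEM is
necessary for injectivity, and that it is sufficient when the complex is a
pointed $\neg\neg$-sheaf. We proved that the sheaf condition is also necessary
when homotopy to the identity is decidable, and we do not give an exact logical
criterion for the remaining complexes.

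Corollary~\ref{cor:consistent} relies on a bound on proof-theoretic strength, and
the theory it uses is $\omega$-inconsistent. It would be interesting to derive
the contractibility of all small injective types, in all universes at once, from
a natural principle like the uniformity principle used in~\cite{ABGS}. By
Theorem~\ref{thm:topology} and Lemma~\ref{lem:topology}, this amounts to showing
that $j\Zero$ holds for every impredicative topology $j$.

\end{document}
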